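\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\comp}{\mathsf{c}}
\newcommand{\red}{\mathsf{red}}
\newcommand{\lotimes}{\stackrel{\mathbb{L}}{\otimes}}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\thick}{thick}
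\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\title{Categorical resolutions via modules on a tower of blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kuznetsov and Lunts that every separated scheme of finite type
in characteristic $0$ has a strongly geometric categorical resolution. The resolution is a full
subcategory of the derived category of one explicit abelian category, cut out by one condition for each blowup.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A resolution of singularities $f:X\to Y$ gives a fully faithful functor $Lf^*:\bD(Y)\to\bD(X)$ only when
$Rf_*\cO_X\cong\cO_Y$, that is, when the singularities of $Y$ are rational. Kuznetsov and Lunts~\cite{KL}
removed this restriction by replacing $\bD(X)$ with a category built from several smooth varieties.
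The purpose of this paper is to write down such a category directly, and so to obtain a short proof of their theorem.

We first fix the terminology. Throughout, $\kk$ is a field of characteristic $0$, all schemes are separated
and of finite type over $\kk$, and $\bD(Y)$ is the unbounded derived category of $\Qcoh(Y)$.
The compact objects of a triangulated category $\cT$ form a subcategory $\cT^\comp$.
A functor is {\sf continuous} if it commutes with arbitrary direct sums.

\begin{defi}
A DG-algebra, or a small DG-category, is {\sf smooth} if its diagonal bimodule is perfect.
A cocomplete compactly generated triangulated category $\cT$ is
\begin{itemize}
\item {\sf smooth} if it is equivalent to the derived category of a smooth DG-category;
\item {\sf proper} if $\dim\bigoplus_p\Hom(E,E'[p])<\infty$ for all $E,E'\in\cT^\comp$;
\item {\sf strongly geometric} if it has a finite semiorthogonal decomposition into derived categories of smooth varieties.
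\end{itemize}
\end{defi}

\begin{defi}[\cite{Ku,KL}]\label{def-res}
Let $\cT$ be smooth, cocomplete and compactly generated, and let $\pi^*:\bD(Y)\to\cT$ be a triangulated functor
with right adjoint $\pi_*$. These data form a {\sf categorical resolution} of $Y$ if
$\pi_*\pi^*\cong\id$, both functors are continuous, and $\pi_*(\cT^\comp)\subset\bD^b(\coh Y)$.
\end{defi}

\begin{theo}[Kuznetsov--Lunts]\label{main}
Every separated scheme $Y$ of finite type over $\kk$ admits a strongly geometric categorical resolution $\cT$,
which is proper when $Y$ is proper.
\end{theo}

The scheme $Y$ may be reducible or nonreduced, and need not be quasiprojective.

Here is the construction. Hironaka's theorem gives a tower
\begin{equation}\label{tower}
\emptyset=Y_m\xrightarrow{\ f_{m-1}\ }Y_{m-1}\longrightarrow\cdots\longrightarrow Y_1\xrightarrow{\ f_0\ }Y_0=Y,
\end{equation}
where $f_i$ is the blowup of the ideal $I_i$ of a smooth closed subscheme $Z_i\subset Y_i$. The last ideal is nilpotent,
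which is why $Y_m$ is empty. Write $\cO_{Y_{i+1}}(1)=I_i\cdot\cO_{Y_{i+1}}$. By Serre's theorem there are
integers $n_i\ge1$ such that
\begin{equation}\label{serre}
I_i^{n_i}\xrightarrow{\ \cong\ }Rf_{i*}\cO_{Y_{i+1}}(n_i).
\end{equation}
A {\sf module on the tower} consists of a chain $M_{i,0}\leftarrow M_{i,1}\leftarrow\dots\leftarrow M_{i,n_i}$
of sheaves on each $Y_i$, modelled on the $I_i$-adic filtration, together with compatible maps
$M_{i,k}\to f_{i*}(M_{i+1,0}(k))$. These modules form an abelian category $\cA$. The resolution is the full subcategory
\begin{equation}\label{def-t}
\cT=\big\{M\in\bD(\cA)\ \big|\ M_{i,n_i}\xrightarrow{\ \cong\ }Rf_{i*}(M_{i+1,0}(n_i))\ \text{ for all } 0\le i<m\big\}.
\end{equation}
If $g_i:Y_i\to Y$ denotes the projection, the two functors are
\begin{equation*}
(\pi^*F)_{i,k}=I_i^k\lotimes Lg_i^*F,\qquad \pi_*M=M_{0,0}.
\end{equation*}

The identity $\pi_*\pi^*=\id$ can be read off from these formulas, and $\pi^*F$ lies in $\cT$ by~\eqref{serre}
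and the projection formula. The cone of $M_{i,a+1}\to M_{i,a}$ is naturally a complex on $Z_i$,
which gives functors $\cT\to\bD(Z_i)$. Their right adjoints are explicit, and embed the components of a
semiorthogonal decomposition of $\cT$. The explicit formulas involve only duals on smooth schemes, twists and proper
direct images. So they preserve coherence, and smoothness of $\cT$ follows formally.

\medskip

Let us compare this with earlier work. The geometric input, namely the smooth blowups and the
isomorphisms~\eqref{serre}, is taken from~\cite{KL}, and the components we obtain are the same as there.
The proof in~\cite{KL} resolves a thickening of each center by an Auslander algebra, glues the result
to a DG-model of the blowup, proves full faithfulness by a Mayer--Vietoris triangle, and iterates by a regluing procedure.
It requires functorial enhancements, a theory of gluing of DG-categories, and a theory of spaces ringed by Auslander
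algebras. De Deyn~\cite{DD} gave a second proof, by gluing hypercubes of DG-categories attached to filtered schemes.
It needs only projective resolutions rather than smooth centers, a refinement that we do not recover.
The present proof uses none of these constructions and no result of~\cite{KL} or~\cite{DD}.
DG-algebras appear only in Section~\ref{s-smooth}, because smoothness is defined in terms of them.

The closest work is that of Kaledin and Kuznetsov~\cite{KK}, who treat a single blowup by means of the filtered
derived category. Several ideas used below are theirs: to regard nilpotents as the case of an empty blowup,
to embed the derived category by the $I$-adic filtration, to use the functors $\gr_a$ and $\Gamma$
of Section~\ref{ss-one}, and to apply Serre's theorem in order to keep only finitely many components.
They do not address smoothness, and they leave open how to iterate their construction.
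What is added here is the category $\cA$, which handles all the blowups at once, the description~\eqref{def-t}
of the resolution inside $\bD(\cA)$, and the resulting proof. Diagrams of sheaves were used earlier by Lunts~\cite{L2}
to resolve Du Bois singularities.

\section{Preliminaries on triangulated categories}

We write $\thick(E)$ for the smallest triangulated subcategory that contains $E$ and is closed under direct summands.
If $G$ is a compact generator of a cocomplete triangulated category $\cT$, then $\cT^\comp=\thick(G)$,
and $\cT$ is the only triangulated subcategory that contains $G$ and is closed under direct sums~\cite{N}.

\subsection{Derived functors}\label{ss-der}

Every complex in a Grothendieck abelian category has an h-injective resolution with injective
terms~\cite[Tag 079P]{St}. Right derived functors are computed on such resolutions.
The left derived functor of an additive functor $\psi$ exists, and is computed on a triangulated subcategory
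$\mathscr P$ of the homotopy category, if every complex receives a quasiisomorphism from an object of $\mathscr P$
and $\psi$ preserves acyclicity on $\mathscr P$, see~\cite[\S10.3]{KS}.
If $\psi$ is left adjoint to $\phi$ and both derived functors exist in this way, then $L\psi$ is left adjoint
to $R\phi$, with unit and counit induced by the underived ones~\cite[Derived Categories, ``Deriving adjoints'']{St}.

\subsection{Derived categories of schemes}

We call an object of $\bD(X)$ {\sf coherent} if it lies in $\bD^b(\coh X)$. The following facts are standard.
\begin{enumerate}
\item[(S1)] The functor $Rf_*$ is continuous and satisfies the projection formula~\cite{N}.
It preserves coherence if $f$ is proper~\cite[3.2.1]{EGA}. Since $f_*$ has finite cohomological dimension,
$Rf_*$ can be computed termwise on any complex of flasque quasicoherent sheaves.
\item[(S2)] In $\Qcoh(X)$ every sheaf is a quotient of a flat one, and every complex has an h-flat
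resolution~\cite[\S1]{AJL}. Pullback preserves h-flat complexes and acyclic h-flat complexes.
The latter remain acyclic after tensoring with any sheaf~\cite{Sp}.
\item[(S3)] An injective object $J$ of $\Qcoh(X)$ is an injective $\cO_X$-module~\cite[II.7]{Ha}.
Hence $\cHom(C,J)$ is flasque for every $C$.
\item[(S4)] If $X$ is smooth, then coherent, perfect and compact objects of $\bD(X)$ are the same.
There is a compact generator $G$, see~\cite{BV}, and the DG-algebra $\RHom(G,G)$ is smooth~\cite[Prop.~3.13]{L1}.
\end{enumerate}

\subsection{Semiorthogonal decompositions}

As usual, in a semiorthogonal decomposition there are no morphisms from a component to those on its left.

\begin{defi}\label{def-sys}
Let $\cT$ be a cocomplete triangulated category and let $X_1,\dots,X_r$ be smooth schemes.
A {\sf triangular system} on $\cT$ consists of triangulated functors $\Psi_s:\cT\to\bD(X_s)$, $1\le s\le r$,
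with right adjoints $\Phi_s$, such that
\begin{enumerate}
\item[(T1)] $\Phi_s$ is continuous and the counit $\Psi_s\Phi_s\to\id$ is an isomorphism;
\item[(T2)] $\Psi_t\Phi_s=0$ for $t>s$;
\item[(T3)] $\Psi_t\Phi_s$ preserves coherence for all $s$ and $t$;
\item[(T4)] an object killed by all the $\Psi_s$ is zero.
\end{enumerate}
\end{defi}

By (T1) the functor $\Phi_s$ is fully faithful, and $\Psi_s$ takes the unit $E\to\Phi_s\Psi_sE$ to an isomorphism.

\begin{prop}\label{sod}
If $\cT$ has a triangular system, then the functors $\Phi_s$ give semiorthogonal decompositions
\begin{equation*}
\cT=\langle\bD(X_r),\dots,\bD(X_1)\rangle,\qquad
\cT^\comp=\langle\bD^b(\coh X_r),\dots,\bD^b(\coh X_1)\rangle.
\end{equation*}
If $G_s$ is a compact generator of $\bD(X_s)$ for each $s$, then $\bigoplus_s\Phi_sG_s$ is a compact generator of $\cT$.
If all the $X_s$ are proper, then $\cT$ is proper.
\end{prop}

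\begin{proof}
Semiorthogonality follows from (T2) by adjunction. Given $E\in\cT$, put $E_r=E$ and define $E_{r-1},\dots,E_0$
by completing the units to distinguished triangles
\begin{equation}\label{filt}
E_{s-1}\to E_s\to\Phi_s\Psi_sE_s .
\end{equation}
By (T1), (T2) and descending induction, $\Psi_tE_s=0$ for $t>s$. Thus $E_0=0$ by (T4), which gives the first decomposition.

Let $N\in\bD(X_s)$ be coherent. For every $t$ the functor
\begin{equation*}
\Hom(\Phi_sN,\Phi_t(-))\cong\Hom(\Psi_t\Phi_sN,-)
\end{equation*}
is continuous, by (T3) and (S4). As $\Phi_t$ is continuous, $\Hom(\Phi_sN,-)$ commutes with direct sums of objects
in the image of $\Phi_t$. Taking direct sums of the triangles~\eqref{filt} and using the five lemma, we see that it commutes
with all direct sums. So $\Phi_s$ preserves compactness. The functor $\Psi_s$ does too, because its right adjoint
is continuous. Hence for compact $E$ all the $E_s$ are compact and all the $\Psi_sE_s$ are coherent.
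This gives the second decomposition.

An object right orthogonal to all shifts of all the $\Phi_sG_s$ is, by continuity, right orthogonal to the images of
the $\Phi_s$, so it is zero. Finally, if $X_s$ is proper, $E$ is compact and $N$ is coherent, then
$\bigoplus_p\Hom(E,\Phi_sN[p])\cong\bigoplus_p\Hom(\Psi_sE,N[p])$ has finite dimension.
In view of the second decomposition, this proves the last claim.
\end{proof}

\section{A criterion for smoothness}\label{s-smooth}

\subsection{Triangular DG-algebras}

The next lemma is a variant of known results, see~\cite[Prop.~3.11]{L1}, \cite{LS} and~\cite[\S4]{DD}.
We give a direct proof.

\begin{lemma}\label{tri}
Let $B$ be a DG-algebra, and let $1=e_1+\dots+e_r$ be a decomposition into closed orthogonal idempotents of degree $0$.
Put $B_{ts}=e_tBe_s$ and assume that $B_{ts}=0$ for $t>s$. If every $B_{tt}$ is smooth and every $B_{ts}$
is a perfect left $B_{tt}$-module, then $B$ is smooth.
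\end{lemma}

\begin{proof}
The two-sided ideals $(e_1+\dots+e_t)B$ filter the diagonal bimodule. The $t$-th quotient $R_t$ is the right
module $e_tB$, with $B$ acting on the left through the homomorphism $B\to B_{tt}$.
It suffices to show that each $R_t$ is a perfect bimodule.

Let $S_t$ denote $B_{tt}$ regarded as a left $B$-module. The perfect left module $Be_s$ is filtered with
quotients $R_te_s=B_{ts}$, $t\le s$. The last quotient is $S_s$, and the $t$-th lies in $\thick(S_t)$.
By induction on $s$, all the $S_s$ are perfect.

Now consider the functor $-\lotimes_{B_{tt}}R_t$ from $B_{tt}$-bimodules to $B$-bimodules.
It takes the free bimodule $B_{tt}\otimes_\kk B_{tt}$ to the perfect bimodule $S_t\otimes_\kk e_tB$,
so it preserves perfectness. It takes the diagonal bimodule, which is perfect by assumption, to $R_t$.
\end{proof}

\subsection{Smoothness of a category with a triangular system}

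\begin{prop}\label{smooth}
Let $\cA$ be a $\kk$-linear Grothendieck category and let $\cT\subset\bD(\cA)$ be a full triangulated subcategory closed
under direct sums. Assume that $\cT$ has a triangular system in which each $\Phi_s$ is the right derived functor
of a $\kk$-linear functor $\phi_s:\Qcoh(X_s)\to\cA$. Then $\cT$ is smooth.
\end{prop}

\begin{proof}
Choose h-injective compact generators $G_s$ of $\bD(X_s)$ and h-injective resolutions $\phi_s(G_s)\to P_s$,
so that $P_s\cong\Phi_sG_s$. Put $B_{ts}=\Hom^\bullet(P_s,P_t)$. By Proposition~\ref{sod} the object $\bigoplus P_s$ is
a compact generator of $\cT$. So by Keller's theorem~\cite[4.3]{Ke} the category $\cT$ is equivalent to the derived category
of its endomorphism DG-algebra $\bigoplus_{t,s}B_{ts}$. By (T2) this algebra is quasiisomorphic to its subalgebra
$B=\bigoplus_{t\le s}B_{ts}$. We check that Lemma~\ref{tri} applies to $B$.

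Both maps
\begin{equation*}
\End^\bullet(G_t)\longrightarrow\Hom^\bullet(\phi_t(G_t),P_t)\longleftarrow B_{tt}
\end{equation*}
are quasiisomorphisms, the first because $\Phi_t$ is fully faithful and the second because $P_t$ is h-injective.
Hence the DG-algebras $\End^\bullet(G_t)$ and $B_{tt}$ are quasiisomorphic: both are quotients, by acyclic ideals,
of the algebra of triangular matrices acting on $\Cone(\phi_t(G_t)\to P_t)$ with these two algebras on the diagonal
\cite[Lemma~2.14]{L1}. So $B_{tt}$ is smooth by (S4).

Next, regard $H=\Hom^\bullet(-,P_t)$ as a contravariant functor from $\cT$ to the derived category of left
$B_{tt}$-modules. The $p$-th cohomology of $H(E)$ is $\Hom(\Psi_tE,G_t[p])$, so $H$ inverts the unit
$P_s\to\Phi_t\Psi_tP_s$. By (T3) we have $\Psi_tP_s\in\thick(G_t)$, hence $\Phi_t\Psi_tP_s\in\thick(P_t)$.
Therefore $B_{ts}=H(P_s)$ lies in $\thick(H(P_t))=\thick(B_{tt})$.
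\end{proof}

\section{Modules on a tower of blowups}\label{s-mod}

\subsection{One blowup}\label{ss-one}

Let $Z\subset V$ be a closed subscheme with ideal $I$, and fix $n\ge1$. We regard sheaves on $Z$ as sheaves on $V$,
and we put $I^j=\cO_V$ for $j\le0$. Then $I^jI^{j'}\subset I^{j+j'}$ for all integers $j,j'$, so
\begin{equation*}
\Lambda=(I^{l-k})_{0\le l,k\le n}=
\begin{pmatrix}
\cO_V&\cO_V&\dots&\cO_V\\
I&\cO_V&\dots&\cO_V\\
\vdots&\vdots&\ddots&\vdots\\
I^n&I^{n-1}&\dots&\cO_V
\end{pmatrix}
\end{equation*}
is a subalgebra of the matrix algebra over $\cO_V$. Let $e_0,\dots,e_n$ be its diagonal idempotents.
(Up to transposition, $\Lambda/\Lambda e_n\Lambda$ is the Auslander algebra of~\cite{KL}. We will not need this quotient.)

By a $\Lambda$-module we mean a quasicoherent left module. It is a sequence of sheaves $M_k=e_kM$ with associative
and unital multiplications $I^{l-k}\otimes M_k\to M_l$. In particular, the section $1$ of $I^{-1}=\cO_V$
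gives maps $u:M_{k+1}\to M_k$. We use three constructions.

First, the functor $M\mapsto M_k$ has the left adjoint $F\mapsto\Lambda e_k\otimes F=(I^{l-k}\otimes F)_l$.

Second, for $0\le a<n$ put
\begin{equation*}
\gr_aM=\Coker(u:M_{a+1}\to M_a).
\end{equation*}
The action of $I$ on $M_a$ factors as $I\otimes M_a\to M_{a+1}\xrightarrow{u}M_a$, so $\gr_aM$ is a sheaf on $Z$.
The functor $\gr_a$ is the tensor product over $\Lambda$ with $e_a\Lambda/ue_{a+1}\Lambda=(I^{a-k}/I^{a-k+1})_k$,
the quotient of one row of $\Lambda$ by the next. So it has a right adjoint $\nabla_a$, given on $N\in\Qcoh(Z)$ by
\begin{equation}\label{nabla}
(\nabla_aN)_k=\cHom_Z(I^{a-k}/I^{a-k+1},N).
\end{equation}
Note that $(\nabla_aN)_a=N$, that $(\nabla_aN)_k=0$ for $k>a$, and that the counit $\gr_a\nabla_aN\to N$ is the identity.

Third, let $f:V'\to V$ be the blowup of $I$. For $k\ge0$ the line bundle $\cO_{V'}(k)$ is the ideal $I^k\cdot\cO_{V'}$,
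and sections of $I^{l-k}$ multiply it into $\cO_{V'}(l)$. So we have a left exact functor from $\Qcoh(V')$ to $\Lambda$-modules,
\begin{equation*}
\Gamma(E)=\big(f_*(E(k))\big)_{0\le k\le n}.
\end{equation*}

\subsection{The abelian category}

For the rest of this section fix a tower~\eqref{tower} with smooth centers $Z_i$, and integers $n_i\ge1$.
Let $\Lambda_i$ and $\Gamma_i$ be the algebra and the functor attached to $(Y_i,I_i,n_i)$.

\begin{defi}
A {\sf module on the tower} is a collection $M$ of $\Lambda_i$-modules $M_i=(M_{i,0},\dots,M_{i,n_i})$
and of $\Lambda_i$-linear maps
\begin{equation*}
\beta_i:M_i\to\Gamma_i(M_{i+1,0}),\qquad 0\le i<m,
\end{equation*}
where $M_{m,0}=0$. A morphism is a collection of $\Lambda_i$-linear maps that commute with the $\beta_i$.
We denote this category by $\cA$, and we call the sheaves $M_{i,k}$ the {\sf entries} of $M$.
A module is {\sf filtered} if all the maps $u:M_{i,k+1}\to M_{i,k}$ are injective.
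\end{defi}

Colimits in $\cA$ are computed entrywise. So are kernels, because the $\Gamma_i$ are left exact.
Hence $\cA$ is an abelian category with exact filtered colimits.

The functor $M\mapsto M_{i,k}$ has a left adjoint $Q_{i,k}$. To construct it, take $F\in\Qcoh(Y_i)$ and put
$F_i=F$, $F_{i+1}=(f_i^*F)(-k)$, and $F_{j+1}=f_j^*F_j$ for $j>i$. Define
\begin{equation}\label{free}
Q_{i,k}(F)_j=
\begin{cases}
0,&j<i,\\
\Lambda_ie_k\otimes F_i,&j=i,\\
\Lambda_je_0\otimes F_j,&j>i,
\end{cases}
\end{equation}
and for $j\ge i$ let $\beta_j$ be the $\Lambda_j$-linear extension of the unit $F_j\to f_{j*}f_j^*F_j$.
A morphism $Q_{i,k}(F)\to M$ is then given by maps $\alpha_i:F\to M_{i,k}$ and $\alpha_j:F_j\to M_{j,0}$ for $j>i$.
Compatibility with $\beta_j$ says exactly that $\alpha_{j+1}$ corresponds to $\beta_j\alpha_j$ under the adjunction
of $f_j^*$ and $f_{j*}$. So $\alpha_i$ is arbitrary and determines the other maps, as required.

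\begin{lemma}\label{groth}
The category $\cA$ is a Grothendieck category. Every complex in $\cA$ receives a quasiisomorphism from a complex
of filtered modules.
\end{lemma}

\begin{proof}
Applying the functors $Q_{i,k}$ to generators of the categories $\Qcoh(Y_i)$, we get a set of generators of $\cA$.
If $F$ is flat, then so are all the $F_j$, and $Q_{i,k}(F)$ is filtered. Hence by (S2) every module is a quotient
of a filtered one.

Given a complex $M$, choose surjections $P^p\to M^p$ from filtered modules. They extend to a surjection of complexes
$\widetilde P\to M$, where $\widetilde P$ is the contractible complex with terms $P^p\oplus P^{p-1}$.
Its kernel $K$ also consists of filtered modules, since a submodule of a filtered module is filtered.
Now take $\Cone(K\to\widetilde P)\to M$.
\end{proof}

The entries define continuous functors $\bD(\cA)\to\bD(Y_i)$, and an object whose entries all vanish is zero.
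Composing $\beta_i$ with the canonical morphism $f_{i*}\to Rf_{i*}$, we obtain morphisms of triangulated functors on $\bD(\cA)$
\begin{equation*}
\theta_{i,k}:M_{i,k}\longrightarrow Rf_{i*}(M_{i+1,0}(k)).
\end{equation*}

\subsection{Functors to and from the centers}

For $0\le i<m$ and $0\le a<n_i$ consider the functor
\begin{equation*}
\psi_{i,a}:\cA\to\Qcoh(Z_i),\qquad M\mapsto\gr_aM_i .
\end{equation*}
It has a right adjoint $\phi_{i,a}$. The module $M=\phi_{i,a}(N)$ is defined by descending induction on $j$:
\begin{equation}\label{cofree}
M_j=
\begin{cases}
0,&j>i,\\
\nabla_aN,&j=i,\\
\Gamma_j(M_{j+1,0}),&j<i,
\end{cases}
\end{equation}
with $\beta_j=\id$ for $j<i$. Indeed, in a morphism $M'\to M$ the map $M'_i\to\nabla_aN$ is arbitrary,
and it determines the maps $M'_j\to M_j$ for $j<i$ because $\beta_j=\id$.

\begin{lemma}\label{psi}
The left derived functor $\Psi_{i,a}=L\psi_{i,a}:\bD(\cA)\to\bD(Z_i)$ exists. For every complex $M$ there is
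a distinguished triangle in $\bD(Y_i)$
\begin{equation}\label{gr-tri}
M_{i,a+1}\xrightarrow{\ u\ }M_{i,a}\longrightarrow\Psi_{i,a}M .
\end{equation}
If this map $u$ is termwise injective, then $\Psi_{i,a}M\to\psi_{i,a}M$ is an isomorphism.
\end{lemma}

\begin{proof}
If $u$ is termwise injective, we have an exact sequence of complexes
\begin{equation*}
0\to M_{i,a+1}\to M_{i,a}\to\psi_{i,a}M\to0 .
\end{equation*}
So $\psi_{i,a}$ preserves acyclicity on complexes of filtered modules. By Lemma~\ref{groth} the derived functor exists
and is computed on these complexes, and the sequence gives~\eqref{gr-tri}. For the last claim,
compare the sequences for $M$ and for a filtered resolution of $M$.
\end{proof}

By Section~\ref{ss-der} the functor $\Phi_{i,a}=R\phi_{i,a}:\bD(Z_i)\to\bD(\cA)$ is right adjoint to $\Psi_{i,a}$.
We order pairs of indices lexicographically.

\begin{lemma}\label{phi}
Let $N\in\bD(Z_i)$ and $M=\Phi_{i,a}N$. Then
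\begin{enumerate}
\item $M_{j,k}=0$ for $(j,k)>(i,a)$;
\item the counit $\Psi_{i,a}M\to N$ is an isomorphism;
\item $\theta_{j,k}:M_{j,k}\to Rf_{j*}(M_{j+1,0}(k))$ is an isomorphism for all $j<i$ and all $k$;
\item $\Phi_{i,a}$ is continuous, and if $N$ is coherent then so are all the entries of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $N$ by an h-injective complex $J$ with injective terms, so that $M=\phi_{i,a}(J)$.
By~\eqref{nabla} and~\eqref{cofree} the entries in (1) vanish termwise. In particular $M_{i,a+1}$ is the zero complex,
so the last claim of Lemma~\ref{psi} gives $\Psi_{i,a}M\cong\gr_a\nabla_aJ=J$. This proves (2).

By (S3) the complexes $M_{i,k}$ consist of flasque sheaves. Direct images and twists by line bundles preserve flasqueness,
so all the entries of $M$ consist of flasque sheaves. Now (3) follows from~\eqref{cofree} and (S1).

Since $Z_i$ is smooth, the coherent sheaf $C=I_i^{a-k}/I_i^{a-k+1}$ is a perfect complex on $Z_i$. Hence
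\begin{equation*}
M_{i,k}=\cHom_{Z_i}(C,J)\cong C^\vee\lotimes_{\cO_{Z_i}}N,
\end{equation*}
where $C^\vee$ is the derived dual. As a functor of $N$, this is continuous and preserves coherence.
By (3), (S1) and descending induction on $j$, the same holds for the entries $M_{j,k}$ with $j<i$. This proves (4).
\end{proof}

\section{The resolution of a scheme}

\subsection{The choice of the tower}

We use two classical theorems. By Hironaka's theorem~\cite{Hi}, see also~\cite{BM,Te}, every reduced scheme
becomes smooth after a finite sequence of blowups with smooth centers. By Serre's theorem~\cite[2.2.1 and 2.3.1]{EGA},
if $f:V'\to V$ is the blowup of an ideal $I$ on a noetherian scheme, then the canonical map $I^n\to Rf_*\cO_{V'}(n)$
is an isomorphism for $n\gg0$.

\begin{lemma}\label{exists}
For every scheme $Y$ there exist a tower~\eqref{tower} with smooth centers and integers $n_i\ge1$ satisfying~\eqref{serre}.
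\end{lemma}

\begin{proof}
Let $Z$ be a closed subscheme of $V_\red$. The Rees algebra of $Z$ in $V_\red$ is reduced, being a subalgebra
of $\cO_{V_\red}[t]$. It is also the quotient of the Rees algebra of $Z$ in $V$ by a nilpotent ideal.
So the blowup of $V_\red$ along $Z$ is the reduction of the blowup of $V$ along $Z$.

Therefore, if we apply Hironaka's theorem to $Y_\red$ and blow up the same centers starting from $Y$, we arrive at a scheme
$Y_{m-1}$ whose reduction is smooth. Take $Z_{m-1}=(Y_{m-1})_\red$. Its ideal is nilpotent, so the blowup $Y_m$ is empty.
Serre's theorem provides the $n_i$.
\end{proof}

\subsection{The resolving category}

Fix a tower and integers as in Lemma~\ref{exists}, and let $\cA$ be the category of Section~\ref{s-mod}.
As in~\eqref{def-t}, let $\cT\subset\bD(\cA)$ be the full subcategory of objects on which $\theta_{i,n_i}$
is an isomorphism for all $0\le i<m$. For $i=m-1$ the condition reads $M_{m-1,n_{m-1}}=0$.
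The subcategory $\cT$ is triangulated, and by (S1) it is closed under direct sums.

\begin{prop}\label{pi}
The functor $\pi_*:\cT\to\bD(Y)$, $M\mapsto M_{0,0}$, has a left adjoint $\pi^*$.
Both functors are continuous, and the unit $\id\to\pi_*\pi^*$ is an isomorphism.
\end{prop}

\begin{proof}
By~\eqref{free} we have $Q_{0,0}(F)_{i,k}=I_i^k\otimes F_i$, where $F_i=g_i^*F$ is the pullback of $F$ to $Y_i$.
By (S2) the derived functor $\pi^*=LQ_{0,0}:\bD(Y)\to\bD(\cA)$ exists and is computed on h-flat complexes $F$.
It is left adjoint to $M\mapsto M_{0,0}$, and the unit is the identity map $F\to I_0^0\otimes F$.
Both functors are clearly continuous.

It remains to check that $\pi^*F\in\cT$. The complexes $F_i$ are h-flat, and on $\pi^*F$ the map $\theta_{i,n_i}$ is the composition
\begin{equation*}
I_i^{n_i}\lotimes F_i\longrightarrow Rf_{i*}\cO_{Y_{i+1}}(n_i)\lotimes F_i\longrightarrow Rf_{i*}\big((Lf_i^*F_i)(n_i)\big).
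\end{equation*}
The first arrow is an isomorphism by~\eqref{serre}, and the second by the projection formula.
\end{proof}

\begin{prop}\label{system}
The functors $\Phi_{i,a}$ take values in $\cT$. Together with the restrictions of the $\Psi_{i,a}$ to $\cT$,
taken in the lexicographic order, they form a triangular system.
\end{prop}

\begin{proof}
Let $M=\Phi_{i,a}N$. For $j<i$ the map $\theta_{j,n_j}$ is an isomorphism by Lemma~\ref{phi}(3).
For $j\ge i$ its source and target vanish by Lemma~\ref{phi}(1), because $a<n_i$. So $M\in\cT$.

Condition (T1) is contained in parts (2) and (4) of Lemma~\ref{phi}. A complex on $Z_j$ is zero, or coherent,
if and only if it is so as a complex on $Y_j$. Hence, by the triangle~\eqref{gr-tri},
condition (T2) follows from Lemma~\ref{phi}(1) and condition (T3) from Lemma~\ref{phi}(4).

To check (T4), let $M\in\cT$ be killed by all the $\Psi_{i,a}$. By~\eqref{gr-tri} and the definition of $\cT$,
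\begin{equation*}
M_{i,0}\cong M_{i,1}\cong\dots\cong M_{i,n_i}\cong Rf_{i*}(M_{i+1,0}(n_i)).
\end{equation*}
Since $M_{m,0}=0$, descending induction on $i$ shows that all the entries of $M$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{system}, \ref{sod} and~\ref{smooth}, the cocomplete category $\cT$ is compactly generated and smooth, and
\begin{equation*}
\cT=\big\langle\,\underbrace{\bD(Z_{m-1}),\dots,\bD(Z_{m-1})}_{n_{m-1}},\ \dots,\
\underbrace{\bD(Z_0),\dots,\bD(Z_0)}_{n_0}\,\big\rangle .
\end{equation*}
Each $Z_i$ is a finite disjoint union of smooth varieties, so $\cT$ is strongly geometric.
By Proposition~\ref{sod} every compact object of $\cT$ is a finite extension of objects $\Phi_{i,a}N$ with $N$ coherent.
Its entries are therefore coherent by Lemma~\ref{phi}(4). In particular $\pi_*(\cT^\comp)\subset\bD^b(\coh Y)$.
The other conditions of Definition~\ref{def-res} hold by Proposition~\ref{pi}.
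If $Y$ is proper, then so are all the $Z_i$, and $\cT$ is proper by Proposition~\ref{sod}.
\end{proof}

\subsection{Birationality and examples}

\begin{remark}
The tower can be restricted to an open subset $U\subset Y$, and this gives a resolution $\cT_U$ of $U$.
Suppose that $Y$ is reduced. Then $I_{m-1}=0$, and we may take $n_{m-1}=1$.
If $U$ avoids the images of $Z_0,\dots,Z_{m-2}$, then for $M\in\cT_U$ the last entry $M_{m-1,1}$ vanishes, while by~\eqref{gr-tri}
and~\eqref{def-t} all the other entries are isomorphic to $M_{0,0}$. So $\pi_*$ kills no nonzero object,
and $\pi^*:\bD(U)\to\cT_U$ is an equivalence. In this sense the resolution is birational.
\end{remark}

\begin{example}
For $Y=\Spec\kk[x]/(x^2)$ take $m=1$, $I_0=(x)$ and $n_0=2$. Then $\cT$ is generated by the exceptional objects
$E_0=\Phi_{0,0}\kk=(\kk,0,0)$ and $E_1=\Phi_{0,1}\kk=(\kk,\kk,0)$. The map $u$ vanishes on $E_1$,
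so $\Psi_{0,0}E_1\cong\kk\oplus\kk[1]$ and $\RHom(E_1,E_0)\cong\kk\oplus\kk[-1]$.
\end{example}

\begin{example}
Let $Y$ be the affine cone over a smooth plane curve $C$ of degree $d\ge3$, an irrational singularity.
Take $m=2$, with $Z_0$ the vertex and $Z_1=Y_1$. Then
$R^pf_{0*}\cO_{Y_1}(n)=\bigoplus_{j\ge n}H^p(C,\cO_C(j))$, so~\eqref{serre} holds with $n_0=d-2$ and $n_1=1$.
The resolution consists of $\bD(Y_1)$ and $d-2$ exceptional objects.
\end{example}

\end{document}
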